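# A direct construction of parametrized martingale solutions of rate-independent stochastic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Scarpa–Stefanelli existence theorem for parametrized martingale solutions. We solve finite-dimensional SDEs directly in the arc-length parameter, switching off the noise outside a compact set of stable states, and pass to the limit in one scalar inequality. The proof uses fewer hypotheses and gives stronger bounds. We also correct the time range in two clauses of the original statement, which cannot hold as printed.

## 1. Background and what is new

Scarpa and Stefanelli [1, Theorem 2.5] state and prove the existence of parametrized martingale solutions of
$$du=\partial_tu^d\,dt+G(t,u)\,dW,\qquad \partial\|\cdot\|_H(\partial_tu^d)+D\Phi(u)\ni0 .$$
Theirs is the only proof I know. It starts from a separate existence theory for viscous doubly nonlinear SPDEs [2]. It then uses moment estimates, random time changes of filtrations and stochastic integrals, Cauchy estimates through an interpolation inequality, Mosco convergence, and a further argument for the arc-length normalization.

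The proof below needs none of these steps. It rests on three observations.

1. In the arc-length parameter, the problem can be approximated by ordinary SDEs with bounded coefficients.
2. The noise in these SDEs acts only on a fixed compact subset of the energy space, and outside this set the energy decreases. This gives a deterministic a priori bound and all the strong convergence required.
3. The differential inclusion and the normalization follow together from one scalar inequality, which passes to the limit by Fatou's lemma.

It also yields conclusions absent from [1, Theorem 2.5]. The paths are continuous and bounded by a deterministic constant in the energy space, and they reach the final physical time after an arc length with Gaussian tails. I make no claim about convergence of viscous approximations, which is the method of [1] but is not part of the theorem.

**Credit.** Parametrized solutions are due to Efendiev and Mielke [3]. Deterministic schemes that work directly in the parameter appear in [3, 4]. Combining an energy inequality with a chain rule is De Giorgi's method; see [5] for rate-independent systems and [6] for parabolic SPDEs. Lemma 3 uses the partition-of-unity argument of Browder's selection theorem [7]. The smoothing in Lemma 4 follows [1, §6.3]. The limiting stochastic integral is identified by the method of Brzeźniak and Ondreját, as presented in [8]. No result of these papers is assumed.

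## 2. Statement

Let $V\subset H\subset V^*$ be a Gelfand triple. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and scalar product of $H$, $\|\cdot\|$ for the norm of $V$, and $\langle\cdot,\cdot\rangle$ for the duality. Put $|\xi|=\infty$ for $\xi\in V^*\setminus H$. Define $\Psi(w)=|w|$ if $|w|\le1$, and $\Psi(w)=\infty$ otherwise.

Let $U$ be a separable Hilbert space with orthonormal basis $(e_k)$. The Hilbert–Schmidt norm of $\mathcal L^2(U,H)$ is $|\cdot|_2$. For non-Hilbert $V$, the space $\mathcal L^2(U,V)$ is not defined in [1]. Either customary meaning is allowed here: the norm may be given by $\|\Gamma\|_2^2=\sum_k\|\Gamma e_k\|^2$, or it may be the $\gamma$-radonifying norm, $\|\Gamma\|_2^2=\mathbb E\|\sum_k\gamma_k\Gamma e_k\|^2$ with independent standard Gaussians $\gamma_k$.

**Hypotheses.**

**(A1)** $V$ is a separable reflexive Banach space, densely and compactly embedded in $H$. Also $T>0$ and $u_0\in V$.

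**(A2)** $\Phi:V\to[0,\infty)$ is twice Gâteaux differentiable, $\Phi(0)=0$, and $B=D\Phi$. The map $DB:V\to\mathcal L(V,V^*)$ is bounded on bounded sets and continuous into the weak operator topology. For some $c>0$, $p\ge2$ and $\kappa\ge0$, with $\kappa=0$ if $p=2$,
$$\langle B(y)-B(z),y-z\rangle\ge c\|y-z\|^p-\kappa|y-z|^2. \tag{1}$$

**(A3)** There are $P_j\in\mathcal L(H,V)$ converging strongly to the identity both on $H$ and on $V$, with $|B(P_jz)|\le C(1+|B(z)|)$ for $z\in V$.

**(A4)** $G:[0,T]\times V\to\mathcal L^2(U,V)$ is bounded on bounded sets and is continuous as a map into $\mathcal L^2(U,H)$. The operator $L(t,z)=G(t,z)G(t,z)^*DB(z)$ extends to a trace-class operator on $H$, and $\lambda:=\operatorname{Tr}L$ is continuous on $[0,T]\times V$.

All of these are contained in the assumptions of [1]. We do not need the operators $R_\lambda$ and the interpolation space $E^*$ used there, nor the Lipschitz, Hölder and growth conditions on $G$.

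As in [1], fix a Hilbert–Schmidt embedding $\iota:U\to U_1$ and set $Q_1=\iota\iota^*$. A *cylindrical martingale* is a $U_1$-valued martingale. Processes are indexed by the parameter $s$ or $\tau$ in $[0,\infty)$. Physical time $t$ is itself a process, and $dt=t'\,ds$. Square brackets denote covariations of real martingales, and $\langle\!\langle\cdot\rangle\!\rangle$ is the tensor quadratic variation.

**Theorem.** *Assume (A1)–(A4). There are a filtered probability space satisfying the usual conditions, a continuous square-integrable cylindrical martingale $M$, and continuous adapted processes $t,a,u$ with values in $\mathbb R,H,V$ respectively, with the following properties. Write $v=-B(u)$. Almost surely:*

**(a)** *$t$ and $a$ are $1$-Lipschitz and vanish at $0$, $t$ is nondecreasing, and $\langle\!\langle M\rangle\!\rangle=Q_1t$.*

**(b)** *$u(\tau)=u_0+a(\tau)+\int_0^\tau G(t,u)\,dM$ for all $\tau\ge0$.*

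**(c)** *$v\in\partial\Psi(a')$ a.e. on $(0,\infty)$.*

**(d)** *The stopping time $S=\inf\{\tau:t(\tau)=T\}$ is finite, $t'+|a'|=1$ a.e. on $(0,S)$, and $(M,t,a,u)$ is constant on $[S,\infty)$. In particular $0\le t\le T$.*

*Moreover:*

**(e)** *For some deterministic constants $C,\delta>0$,*
$$\sup_{\tau\ge0}\big(\|u(\tau)\|+\|v(\tau)\|_{V^*}\big)\le C\ \text{ a.s.},\qquad \mathbb E\exp\Big(\delta\Big(\int_0^S(1\vee|v|)\,ds\Big)^2\Big)<\infty .$$

**(f)** *For all $\tau\ge0$,*
$$\mathbb E\Phi(u(\tau))+\mathbb E\int_0^\tau(v,a')\,ds=\Phi(u_0)+\frac12\,\mathbb E\int_0^\tau\operatorname{Tr}L(t,u)\,t'\,ds .$$

### Relation to the statement in [1]

In the notation of [1], $(\hat M,\hat t,\hat u,\hat u^d,\hat v)=(M,t,u,u_0+a,v)$. By (c) and (d), $|v|\le1$ after $S$. So (e) gives all moments of $\int_0^{S\vee\hat T}|v|\,ds$ for every $\hat T>0$, as well as all moments of the supremum norms appearing in [1].

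The theorem therefore contains every assertion of [1, Definition 2.3 and Theorem 2.5], subject to one necessary correction. As printed there, the normalization $t'+|a'|=1$ and the $L^1(H)$ bound on $v$ are asserted on the whole half-line, even after physical time has ended. **Both assertions are false in that form.**

To see this, take $V=H=U=\mathbb R$, $\Phi(z)=z^2/2$, $G=0$ and $u_0=1/2$. All assumptions of [1] hold. Conditions (b) and (c) give $u'=0$ a.e. where $|u|<1$, so $u\equiv1/2$. Then $v\equiv-1/2\notin L^1(0,\infty)$. Normalization on $(0,\infty)$ would force $t(\tau)=\tau$, contradicting $t\le T$.

These two clauses must thus be read up to $S$. This agrees with [1, §6.1], where the approximations are frozen on reaching time $T$. Alternatively, one can extend $G$ beyond $T$ and drop the constraint $t\le T$. Steps 1–5 below prove that version too, with normalization on all of $(0,\infty)$.

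### Standard tools

Besides basic stochastic integration and the finite-dimensional Itô formula, we use the following textbook facts [9, 10].

- A finite-dimensional SDE with bounded, locally Lipschitz coefficients has a global solution.
- Real Itô processes with uniformly bounded initial values, drifts and diffusion coefficients have tight laws in $C[0,\infty)$ (Kolmogorov's criterion).
- A tight sequence of laws on a Polish space has a subsequence realized by almost surely convergent random variables (Prokhorov and Skorokhod).
- A continuous local martingale $m$ is constant on intervals where $[m]$ is constant. If $m(0)=0$ and $[m]\le A$, then $\mathbb P(\sup m\ge r)\le e^{-r^2/(2A)}$ for $r>0$.

## 3. Preliminaries

By (A2), $B$ is Lipschitz on bounded sets, and $\Phi$ is continuous on $V$ and $C^2$ on finite-dimensional subspaces. Since $0$ minimizes $\Phi$, we have $B(0)=0$. Integrating (1) along a segment gives
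$$\Phi(y)\ge\Phi(z)+\langle B(z),y-z\rangle+\tfrac cp\|y-z\|^p-\tfrac\kappa2|y-z|^2. \tag{2}$$
Hence $\Phi$ has bounded sublevel sets and, by the compact embedding, is weakly sequentially lower semicontinuous. Since $V$ is separable and its closed balls are compact in $H$, a $V$-valued map is measurable as soon as it is measurable in $H$.

Choose an orthonormal basis $(h_i)$ of $H$ that lies in $V$ and spans a dense subspace of $V$. Set
$$V_d=\operatorname{span}\{h_i:i\le d\},\qquad B_d(z)=\sum_{i\le d}\langle B(z),h_i\rangle h_i,\qquad V_\infty=V,\qquad B_\infty=B.$$
Then $|B_d(z)|\uparrow|B(z)|$ as $d\to\infty$.

Call $\Gamma:U\to V$ *elementary* if its range lies in some $V_d$ with $d<\infty$, and $\Gamma e_k=0$ for large $k$. With either meaning of $\mathcal L^2(U,V)$, elementary operators are dense. Composition with a bounded operator $V\to V$ or $V\to H$ is bounded between the corresponding $\mathcal L^2$ spaces. By Cauchy–Schwarz,
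$$\Big|\sum_k\langle A\Gamma e_k,\Gamma'e_k\rangle\Big|\le\|A\|_{\mathcal L(V,V^*)}\|\Gamma\|_2\|\Gamma'\|_2 .$$
By density, $R_j\Gamma\to R\Gamma$ in $\mathcal L^2(U,V)$ whenever $R_j\to R$ strongly on $V$. Likewise,
$$q_z(\Gamma):=\sum_k\langle DB(z)\Gamma e_k,\Gamma e_k\rangle$$
is jointly continuous on $V\times\mathcal L^2(U,V)$ and bounded on bounded sets.

Finally,
$$\lambda(t,z)=q_z(G(t,z)). \tag{3}$$
Indeed, $LP_j=G\circ(G^*DB(z)P_j)$ is a product of Hilbert–Schmidt operators $H\to U\to H$. Therefore $\operatorname{Tr}(LP_j)=\sum_k\langle DB(z)P_jGe_k,Ge_k\rangle$, and we let $j\to\infty$.

**Lemma 1 (the scalar inequality).** *Let $v,w\in H$ and $\theta\ge0$, with $\theta+|w|\le1$. Then*
$$\theta+(v,w)\le1\vee|v|.$$
*If equality holds, then $\theta+|w|=1$ and $v\in\partial\Psi(w)$; if also $\theta>0$, then $|v|\le1$.*

*Proof.* Everything except the inclusion follows from
$$\theta+(v,w)\le\theta+|v||w|\le(\theta+|w|)(1\vee|v|)\le1\vee|v|.$$
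In the equality case, apply the inequality to the pair $(1-|y|,y)$ with $|y|\le1$. This gives $1-|y|+(v,y)\le1-|w|+(v,w)$, which says that $v\in\partial\Psi(w)$. ∎

Define the stable sets
$$K_d=\{z\in V_d:|B_d(z)|\le1\},\qquad K=\bigcup_{1\le d\le\infty}K_d .$$

**Lemma 2 (compactness).** *Let $d_n\to\infty$, where $d_n=\infty$ is allowed, and let $z_n\in V_{d_n}$. If $r=\liminf|B_{d_n}(z_n)|<\infty$, then a subsequence of $(z_n)$ converges in $V$ to some $z$ with $|B(z)|\le r$. The sets $K_\infty$ and $K$ are compact in $V$.*

*Proof.* We may assume $|B_{d_n}(z_n)|\to r$. By (1), $c\|z_n\|^p\le C|z_n|+\kappa|z_n|^2$. Since $p>2$ or $\kappa=0$, the sequence is bounded in $V$. Along a subsequence, $z_n\to z$ weakly in $V$ and strongly in $H$. Choose $y_n\in V_{d_n}$ with $y_n\to z$ in $V$. By (1) again,
$$c\|z_n-y_n\|^p\le C|z_n-y_n|-\langle B(y_n),z_n-y_n\rangle+\kappa|z_n-y_n|^2\to0 .$$
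So $z_n\to z$ in $V$, and $|B_d(z)|=\lim_n|B_d(z_n)|\le r$ for every finite $d$. This proves the first claim and the compactness of $K_\infty$.

For finite $d$, the set $K_d$ is closed and, by the first estimate, bounded; hence it is compact. A sequence in $K$ either has infinitely many terms in one such $K_d$, or is covered by the first claim. ∎

The next lemma is needed because $G$ is not assumed continuous into $\mathcal L^2(U,V)$.

**Lemma 3 (finite-dimensional noise).** *For each $n\ge1$ there is a finite sum $G_n=\sum_i\rho_i\Gamma_i$, with elementary $\Gamma_i$ and Lipschitz $\rho_i:[0,T]\times V\to[0,1]$, such that on $[0,T]\times K$*
$$|G_n(t,z)-G(t,z)|_2\le\frac1n,\qquad q_z(G_n(t,z))\le\lambda(t,z)+\frac{1+\kappa}n. \tag{4}$$

*Proof.* By (3) and density, at each point $(t,z)$ some elementary $\Gamma$ satisfies
$$|\Gamma-G(t,z)|_2<1/n,\qquad q_z(\Gamma)<\lambda(t,z)+1/n .$$
With $\Gamma$ fixed, both inequalities persist on an open ball around that point. Cover the compact set $[0,T]\times K$ by finitely many such balls, with operators $\Gamma_i$. Take Lipschitz functions $\rho_i$ with values in $[0,1]$ that vanish outside the respective balls and sum to $1$ on $[0,T]\times K$.

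The first bound in (4) is immediate. By (1), $\langle DB(z)y,y\rangle\ge-\kappa|y|^2$, so $\Gamma\mapsto q_z(\Gamma)+\kappa|\Gamma-G(t,z)|_2^2$ is convex. Jensen's inequality gives the second bound. ∎

From now on, extend $G$, $G_n$ and $\lambda$ to $t>T$ by their values at $t=T$.

**Lemma 4 (Itô formula).** *Let $M$ be a continuous square-integrable cylindrical martingale, and let $t,a,u$ be adapted processes satisfying (a) and (b). Suppose that $\|u\|\le C$ and that $v=-B(u)\in L^1_{\rm loc}([0,\infty);H)$ a.s. Then, almost surely, for all $\tau\ge0$,*
$$\Phi(u(\tau))+\int_0^\tau(v,a')\,ds=\Phi(u_0)+\frac12\int_0^\tau\lambda(t,u)\,dt+m(\tau), \tag{5}$$
*where $m=\int\langle B(u),G(t,u)\,dM\rangle$ is a continuous martingale with $[m]\le C't$ for a constant $C'$.*

*Proof.* Write $\Gamma=G(t,u)$. The integrand $\Gamma^*B(u)$ is bounded in $U$, which gives the claim about $m$.

Let $\Pi_d$ be the orthogonal projection of $H$ onto $V_d$, and let $R=P_j\Pi_d$. The finite-dimensional Itô formula gives
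$$\Phi(Ru(\tau))=\Phi(Ru_0)+\int_0^\tau\langle B(Ru),Ra'\rangle\,ds+\frac12\int_0^\tau q_{Ru}(R\Gamma)\,dt+\int_0^\tau\langle B(Ru),R\Gamma\,dM\rangle .$$
First let $d\to\infty$. Then $R\to P_j$ strongly in $\mathcal L(H,V)$, and all integrands converge pointwise and boundedly. By Doob's inequality, the stochastic integrals converge locally uniformly a.s. along a subsequence. So the formula holds for all $\tau$ with $R=P_j$.

Now let $j\to\infty$. Since $P_j\to I$ strongly, and hence boundedly, on $V$, the same argument applies to every term except the drift. Where $|v|<\infty$, the sequence $B(P_ju)$ converges to $-v$ in $V^*$ and is bounded in $H$ by (A3). It therefore converges weakly in $H$, while $P_ja'\to a'$ strongly in $H$. Thus $(B(P_ju),P_ja')\to-(v,a')$, with the integrable majorant $C(1+|v|)$. Dominated convergence and (3) give (5). ∎

## 4. Proof of the theorem

### Step 1. The approximating SDE

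Choose a finite $d_n\ge n$ such that $G_n$ has range in $V_{d_n}$. On $V_{d_n}$ define
$$b_n=|B_{d_n}|,\qquad \sigma_n=\min\{1,\,n(1-b_n)^+\},\qquad w_n=-(1-\sigma_n^2)\frac{B_{d_n}}{1\vee b_n}.$$
Then $\sigma_n$ vanishes outside $K$, and
$$\sigma_n^2+|w_n|\le1,\qquad\langle B,w_n\rangle\le0,\qquad\sigma_n^2-\langle B,w_n\rangle\ge(1\vee b_n)-\frac2n. \tag{6}$$
For the last inequality, note that its left side is $\sigma_n^2+(1-\sigma_n^2)b_n^2/(1\vee b_n)$. This equals $b_n$ if $b_n\ge1$, equals $1$ if $b_n\le1-1/n$, and is at least $b_n^2\ge1-2/n$ in between.

Let $W=\sum_k\beta_ke_k$ be a cylindrical Wiener process. Choose deterministic $u_n(0)\in V_{d_n}$ converging to $u_0$ in $V$, put $t_n(0)=0$, and solve
$$dt_n=\sigma_n(u_n)^2\,ds,\qquad du_n=w_n(u_n)\,ds+\sigma_n(u_n)\,G_n(t_n,u_n)\,dW. \tag{7}$$
This is a finite-dimensional SDE with bounded, locally Lipschitz coefficients. Set
$$a_n=\int w_n(u_n)\,ds,\qquad M_n^k=\int\sigma_n(u_n)\,d\beta_k .$$

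### Step 2. Estimates

Itô's formula gives
$$d\Phi(u_n)=\langle B(u_n),w_n(u_n)\rangle\,ds+\tfrac12q_{u_n}(G_n)\,dt_n+\sigma_n(u_n)\langle B(u_n),G_n\,dW\rangle, \tag{8}$$
where $G_n$ is evaluated at $(t_n,u_n)$.

Let $\Lambda=\max\{\max_K\Phi,\ \sup_n\Phi(u_n(0))\}<\infty$. On any interval where $\Phi(u_n)>\Lambda$, we have $\sigma_n(u_n)=0$, so $\Phi(u_n)$ is nonincreasing there by (6) and (8). By continuity, $\Phi(u_n)$ never exceeds $\Lambda$. Hence
$$\|u_n(\tau)\|\le C\qquad\text{for all }n\text{ and }\tau,\text{ a.s.} \tag{9}$$
Taking expectations in (8), and using (4) and (6), we obtain
$$\mathbb E\Phi(u_n(\tau))+\mathbb E\int_0^\tau\big(1\vee b_n(u_n)\big)\,ds\le\Phi(u_n(0))+\mathbb E\int_0^\tau\Big(1+\tfrac12\lambda(t_n,u_n)\Big)dt_n+\frac{C\tau}n. \tag{10}$$

### Step 3. Extraction of a limit

Let $X_n$ be the countable family of real processes $t_n$, $(a_n,h_i)$, $(u_n,h_i)$, $M_n^k$. Their initial values, drifts and diffusion coefficients are bounded uniformly in $n$, by (4) and (6). Each coordinate is tight, so $X_n$ is tight in the countable product of copies of $C[0,\infty)$.

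Passing to a subsequence and changing the probability space, we may assume that, almost surely, $X_n\to X$ locally uniformly in each coordinate. The pathwise formulas for $t_n$ and $a_n$, and the estimates (9) and (10), depend only on the law of $X_n$ and so remain valid. Equip the new space with the usual augmentation of the filtration generated by $X$.

By (9) and $|a_n(\tau)|\le\tau$, the limiting coordinates define adapted processes $t,a,u$ such that, almost surely, for all $\tau$,
$$t_n(\tau)\to t(\tau),\qquad a_n(\tau)\rightharpoonup a(\tau)\text{ in }H,\qquad u_n(\tau)\rightharpoonup u(\tau)\text{ in }V .$$
The process $u$ satisfies $\|u\|\le C$ and is weakly continuous in $V$. The process $t$ is nondecreasing. By (6), $t(\tau)-t(s)+|a(\tau)-a(s)|\le\tau-s$ for $s\le\tau$. Thus $t$ and $a$ are $1$-Lipschitz, and
$$t'\ge0,\qquad t'+|a'|\le1\quad\text{a.e.} \tag{11}$$
We use left derivatives, set to zero where they do not exist, so that $t'$ and $a'$ are progressively measurable.

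Let $f:[0,\infty)\times V\to\mathbb R$ be continuous and bounded on bounded sets. We claim that
$$\int_0^\tau f(t_n,u_n)\,dt_n\to\int_0^\tau f(t,u)\,dt\qquad\text{a.s. and boundedly.} \tag{12}$$
Fix a sample point and $s$. The derivative $t_n'(s)$ vanishes unless $u_n(s)\in K$. Along the indices with $u_n(s)\in K$, compactness of $K$ makes the convergence $u_n(s)\to u(s)$ strong in $V$. Hence $\big(f(t_n,u_n)-f(t,u)\big)t_n'\to0$ pointwise and boundedly. Also $t_n'\to t'$ weakly* in $L^\infty(0,\tau)$, because $0\le t_n'\le1$ and $t_n\to t$. This proves (12).

### Step 4. The stochastic equation

Put $N_n^i=(u_n-u_n(0)-a_n,h_i)$ and $N^i=(u-u_0-a,h_i)$. By (7) and equality of laws, the following processes are martingales for the filtration generated by $X_n$:
$$M_n^k,\qquad N_n^i,\qquad M_n^kM_n^l-\delta_{kl}t_n,$$
$$N_n^iM_n^k-\int(G_ne_k,h_i)\,dt_n,\qquad (N_n^i)^2-\int|G_n^*h_i|_U^2\,dt_n .$$
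Let $Y_n$ be any one of them. For fixed $\tau$, the sequence $Y_n(\tau)$ is bounded in $L^2$. By (4) and (12), it converges a.s. to the corresponding expression $Y(\tau)$ without the index $n$. For $s\le\tau$ and bounded continuous $\varphi$, we may therefore pass to the limit in
$$\mathbb E\big[(Y_n(\tau)-Y_n(s))\,\varphi(X_n|_{[0,s]})\big]=0 .$$
So $Y$ is a martingale for the filtration of $X$ and, being continuous, for its usual augmentation. Consequently $M^k$ and $N^i$ are square-integrable martingales and, with $G=G(t,u)$,
$$[M^k,M^l]=\delta_{kl}t,\qquad[N^i,M^k]=\int(Ge_k,h_i)\,dt,\qquad[N^i]=\int|G^*h_i|_U^2\,dt .$$

Since $\iota$ is Hilbert–Schmidt, Doob's inequality shows that $M=\sum_kM^k\iota e_k$ converges to a continuous square-integrable martingale in $U_1$. Its tensor quadratic variation is $Q_1t$, which proves (a). The martingale
$$I^i=\Big(\int G\,dM,\,h_i\Big)=\sum_k\int(Ge_k,h_i)\,dM^k$$
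satisfies $[I^i]=[I^i,N^i]=[N^i]$. Hence $[N^i-I^i]=0$ and $N^i=I^i$ for every $i$. This proves (b).

### Step 5. The inclusion and the normalization

Let $v=-B(u)$. Lemma 2 gives $|v(s)|\le\liminf_nb_n(u_n(s))$ for every $s$. Apply Fatou's lemma and the weak lower semicontinuity of $\Phi$ to the left side of (10), and (12) to its right side:
$$\mathbb E\Phi(u(\tau))+\mathbb E\int_0^\tau(1\vee|v|)\,ds\le\Phi(u_0)+\mathbb E\int_0^\tau\Big(1+\tfrac12\lambda(t,u)\Big)dt .$$
In particular $v\in L^1(\Omega\times(0,\tau);H)$ for every $\tau$, so Lemma 4 applies. Subtracting the expectation of (5) yields
$$\mathbb E\int_0^\tau\Big((1\vee|v|)-t'-(v,a')\Big)\,ds\le0 .$$
By (11) and Lemma 1, the integrand is nonnegative. Therefore
$$t'+(v,a')=1\vee|v|\qquad\text{a.e. on }\Omega\times(0,\infty). \tag{13}$$
The equality case of Lemma 1 now gives, almost everywhere,
$$t'+|a'|=1,\qquad v\in\partial\Psi(a'),\qquad u\in K_\infty\ \text{ where }t'>0. \tag{14}$$

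### Step 6. Continuity and stopping at time $T$

By (5), $\Phi(u)$ is continuous. The process $u$ is weakly continuous in $V$, and hence continuous in $H$. Inequality (2), with $y=u(s)$, $z=u(\tau)$ and $s\to\tau$, shows that $u$ is continuous in $V$.

Let $S=\inf\{\tau:t(\tau)=T\}$. By (13), (5) and the boundedness of $\lambda(t,u)$ up to $S$,
$$\int_0^{\tau\wedge S}(1\vee|v|)\,ds=t(\tau\wedge S)+\int_0^{\tau\wedge S}(v,a')\,ds\le C+m(\tau\wedge S),$$
with $C$ independent of $\tau$. The stopped martingale has bracket at most $C'T$, so its supremum has Gaussian tails. Letting $\tau\to\infty$ gives the exponential bound in (e), and in particular $S<\infty$ a.s. The uniform bounds in (e) follow from $\|u\|\le C$.

Finally, replace $(M,t,a,u)$ by the processes stopped at $S$. Properties (a), (b) and (e) are preserved, and (d) follows from (14). Taking expectations in (5) at $\tau\wedge S$ gives (f).

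The inclusion (c) holds before $S$ by (14). After $S$ it reads $v(S)\in\partial\Psi(0)$, that is, $u(S)\in K_\infty$. By the definition of $S$, every interval $(S-\varepsilon,S)$ contains a set of positive measure on which $t'>0$. By (14) it therefore contains points at which $u\in K_\infty$. Since $u$ is continuous and $K_\infty$ is closed, $u(S)\in K_\infty$. This completes the proof. ∎
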